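\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\bd}{\mathbf d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mult}{\mathsf{mult}}

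\title[Descendants and the punctured torus]{Counting curves on toric surfaces:\\ descendants \& the punctured torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a closed formula for the stationary descendant logarithmic Gromov--Witten invariants of all toric surfaces, in all genera, with arbitrary tangency and an arbitrary Hodge class $\lambda_j$. The formula integrates Wilson loops over a cycle in a character variety of the punctured torus, and the integrand is an explicit rational function. It gives a tropical correspondence theorem whose multiplicities are explicit products over vertices. For Hirzebruch surfaces it evaluates the floor multiplicities and Fock space operators of Cavalieri--Johnson--Markwig--Ranganathan.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Cavalieri, Johnson, Markwig and Ranganathan \cite{CJMR} showed that the stationary descendant invariants of a Hirzebruch surface can be obtained from tropical curves, from floor diagrams, or from operators on a Fock space. In each description the weights are themselves Gromov--Witten invariants, and in positive genus they are left unevaluated. This paper evaluates the theory, for every toric surface, by comparing three objects:
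\begin{enumerate}
\item stationary descendant invariants with one Hodge class;
\item weighted counts of tropical curves;
\item averages of Wilson loops on the punctured torus.
\end{enumerate}
Throughout, $|v|$ is the lattice length of $v\in\ZZ^2$, $w\wedge v=\det(w,v)$, and
\[
q=e^{\ii u},\qquad [k]=\frac{2\sin(ku/2)}{u}.
\]

{\bf Gromov--Witten theory} starts from a Newton fan $\Delta=(v_1,\dots,v_m)$, a list of nonzero vectors in $\ZZ^2$ with sum zero. It specifies a toric surface and contact orders with the boundary. We write $\sZ_\Delta(z_1,\dots,z_n)$ for the disconnected form (Definition \ref{def:gw}) of the series
\[
\sum_{g\ge0}u^{2g-2}\int_{[\overline M^{\log}_{g,n}(\Delta)]^{\rm vir}}
\big(1-\lambda_1+\dots+(-1)^g\lambda_g\big)\prod_{i=1}^n\frac{ev_i^*[pt]}{1-z_i\psi_i}.
\]
Each coefficient of the displayed series is a polynomial in the $z_i$. The values of $\sZ$ at positive integers therefore determine all the invariants.

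{\bf Wilson loops} are traces of words in the $N\times N$ matrices
\begin{equation}\label{eq:XY}
X=\operatorname{diag}(x_1,\dots,x_N),\qquad Y_{jl}=\frac{(1-q)\,x_l}{x_l-qx_j}\,y_l .
\end{equation}
Travel from a general point $p\in\RR^2$ straight to $p+v$. Multiply on the left by $X^{\pm1}$ at each vertical line of the integer grid, and by $Y^{\pm1}$ at each horizontal one, the sign being that of the corresponding coordinate of $v$. The trace of the product is independent of $p$ and is denoted $W_v$. For instance,
\[
W_{(k,0)}=\Tr X^k,\qquad W_{(k,\pm1)}=\Tr X^kY^{\pm1},\qquad W_{(3,2)}=\Tr X^2YXY .
\]
Let $\bd=(d_1,\dots,d_n)$ be positive integers with sum $N$, and let $0<u<2\pi/N$. For a polynomial $f$ in the $W_v$, define $\EE_\bd[f]$ as follows. Take the constant term of $f$ in $y_1,\dots,y_N$. Divide the $x_j$ into groups of sizes $d_1,\dots,d_n$, and place the groups on circles about $0$ of distinct radii. Then average uniformly over the configurations in which any two points on the same circle are at angular distance more than $u$.

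\begin{theorem}\label{thm:main}
Let $\Delta=(v_1,\dots,v_m)$ be a Newton fan and let $d_1,\dots,d_n\ge1$. The average $\EE_\bd[W_{v_1}\cdots W_{v_m}]$ is a rational function of $q^{1/2}$, $u$ and $\pi$ with coefficients in $\QQ(\ii)$, regular at $\pi=0$. As Laurent series in $u$,
\[
\sZ_\Delta(d_1,\dots,d_n)=\prod_{i=1}^n\frac1{(d_iu)^2}\ \prod_{j=1}^m\frac{[\,|v_j|\,]}{|v_j|}\ \cdot\ \EE_\bd\big[W_{v_1}\cdots W_{v_m}\big]\Big|_{\pi=0}.
\]
\end{theorem}

The substitution is well defined because the functions $e^{\ii u/2}$, $u$ and $\pi$ of $u$ are algebraically independent over $\QQ(\ii)$. Example \ref{ex:line} illustrates it. The proof also gives a finite algebraic procedure for computing the average.

{\bf Tropical curves} connect the two sides. Theorem \ref{thm:corr} is a correspondence theorem in every genus, for any general position of the constraints, and with some contact points fixed on the boundary if desired. Its multiplicities are products over vertices, and Theorem \ref{thm:main} makes every factor explicit. For Hirzebruch surfaces the fixed contact points can be absorbed into the integral. This gives a closed formula for all the invariants of \cite{CJMR}, relative or logarithmic (Theorem \ref{thm:hirz}).

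\subsection{Context and Motivation}
For target curves, the stationary theory is solved by the completed cycles of Okounkov and Pandharipande \cite{OP}. For toric surfaces, explicit tropical multiplicities were known without descendants \cite{Mi,Bou}, and with descendants in genus $0$ or in the absence of superabundant curves \cite{MaR,MRu}. The closest earlier result is due to Kennedy-Hunt, Shafi and Urundolil Kumaran \cite{KSU}. They treat descendants together with the top class $\lambda_g$, where only rational tropical curves contribute, and recover the multiplicities of Blechman and Shustin \cite{BS}. They leave open the case of the lower Hodge classes, which includes the ordinary invariants, and whether the multiplicities then factor over vertices. Theorems \ref{thm:main} and \ref{thm:corr} settle both points.

Several algorithms are also available in higher genus: the Virasoro recursion for $\PP^2$ \cite{Ga}, the recursion for the quantum double ramification hierarchy of $\PP^1$ \cite{BR}, and the reduction to tautological integrals against logarithmic double ramification cycles \cite{RU}. To our knowledge none of them has led to a closed formula. We do not treat non-stationary insertions.

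The proof shows that both sides of Theorem \ref{thm:main} vanish on all brackets in a certain polynomial algebra, and that such functionals are determined by horizontal Newton fans. It borrows several ideas. Evaluating at integers $z_i=d_i$ is modelled on the ELSV formula \cite{ELSV}. The matrices \eqref{eq:XY} are those of the Ruijsenaars--Schneider system \cite{FR,Ob,FK}, and our cycles use Wilson's factorization of Calogero--Moser spaces \cite{Wi}. The bracket was suggested by the elliptic Hall algebra \cite{BuS}. Its expansion over convex paths follows the algebra of the infrared \cite{GMW,KSS}. Detecting Poisson traces on functions of one coordinate is an idea of Etingof and Schedler \cite{ES}.

Section \ref{sec:gw} defines the invariants and Section \ref{sec:trop} proves the correspondence theorem. Sections \ref{sec:trace} and \ref{sec:char} show that the two sides are traces. Section \ref{sec:proof} proves Theorem \ref{thm:main}, and Section \ref{sec:hirz} returns to Hirzebruch surfaces.

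\section{Logarithmic descendants}\label{sec:gw}

Fix a Newton fan $\Delta=(v_1,\dots,v_m)$ and a sublist $\Phi$. The entries of $\Phi$ are the \textbf{fixed ends} and the others are the \textbf{free ends}. Let $S$ be a smooth projective toric surface whose fan has a ray through each $v_j$. The choice of $S$ does not affect the invariants \cite{AW}. Let $\overline M^{\log}_{g,n}(\Delta)$ be the space of connected genus $g$ logarithmic stable maps to $S$ with $n$ interior markings and $m$ labelled contact points of orders $v_j$. Its virtual dimension is $g-1+m+n$. Each contact point $w$ has an evaluation $\widehat{ev}_w$ to its boundary divisor. Put $\Lambda=\sum_j(-1)^j\lambda_j$.

\begin{definition}\label{def:gw}
The \textbf{stationary descendant series} is
\[
\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_{\Delta,\Phi}=\sum_{g\ge0}u^{2g-2}\int_{[\overline M^{\log}_{g,n}(\Delta)]^{\rm vir}}\Lambda\prod_{i=1}^n\psi_i^{k_i}ev_i^*[pt]\prod_{w\in\Phi}\widehat{ev}_w^*[pt].
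\]
Set $F_{\Delta,\Phi}(z_1,\dots,z_n)=\sum_k\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_{\Delta,\Phi}\prod z_i^{k_i}$, and set $F=0$ for a list with nonzero sum.

The \textbf{disconnected series} $\sZ_{\Delta,\Phi}(z_1,\dots,z_n)$ is a sum over the set partitions of $\{1,\dots,n\}\sqcup\Delta$ in which every block contains an interior marking. Each partition contributes a product over its blocks. A block containing ends gives its series $F$. A block without ends gives $(z_iu)^{-2}$ if it is $\{i\}$, and $0$ otherwise. We omit $\Phi$ when it is empty.
\end{definition}

The series $F$ are recovered from the series $\sZ$ by induction on $n$. In genus $g$ only $\lambda_j$ with $j=g-1+m-\#\Phi-n-\sum k_i$ contributes. The coefficient with $j=0$ is the invariant without Hodge class.

\begin{lemma}\label{lem:hor}
Let $\Delta=((a_1,0),\dots,(a_m,0))$ be a horizontal Newton fan. If $n\ge2$ then $F_\Delta=0$. If $n=1$, the coefficient of $u^{2g-2}$ in $F_\Delta(z)$ is a homogeneous polynomial of degree $2g$ in the $a_j$, and it equals $z^{m-2}$ for $g=0$.
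\end{lemma}

\begin{proof}
Take $S=\PP^1\times\PP^1$. A connected curve lies in one horizontal line, so it cannot meet two general points. For $n=1$, the normal direction contributes $(-1)^g\lambda_g$, and the point condition along the line identifies the remaining class with the rubber class \cite{MP}. The coefficient is therefore
\[
\int_{\mathrm{DR}_g(0,a_1,\dots,a_m)}\frac{(-1)^g\lambda_g\,\Lambda}{1-z\psi_1}.
\]
By Hain's formula, $\lambda_g\mathrm{DR}_g$ is a homogeneous polynomial of degree $2g$ in the $a_j$; see \cite[Section 3]{Bur}. In genus $0$ we have $\int_{\overline M_{0,m+1}}\psi_1^{m-2}=1$.
\end{proof}

\section{Tropical descendants}\label{sec:trop}

\subsection{Tropical preliminaries}
A \textbf{tropical curve} of degree $\Delta$ is a connected metric graph $\Gamma$ with a balanced integer-affine map to $\RR^2$ that contracts no edge. Its ends are labelled and have outgoing directions $v_j$. Directions always include the expansion factor, which for an edge $e$ is written $|e|$. Each interior marking is assigned to a vertex, and such vertices are called \textbf{marked}. The directions leaving a vertex $V$ form a Newton fan $\Delta_V$.

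Along an edge with direction $b$, the \textbf{moment} $b\wedge x$ is constant. By balancing, the moments of the edges leaving a vertex add up to zero.

Choose points $p_1,\dots,p_n\in\QQ^2$, \emph{not necessarily distinct}, and a number $c_w\in\QQ$ for each fixed end $w$. A curve meets these constraints if the $i$-th marking maps to $p_i$ and each fixed end $w$ has moment $c_w$. The constraints are \textbf{general} if the equations
\begin{equation}\label{eq:general}
\sum_p b_p=\sum_{w\in J}w,\qquad \sum_p b_p\wedge p=\sum_{w\in J}c_w
\end{equation}
force $J=\emptyset$ and all $b_p=0$. Here $p$ runs over the distinct points among the $p_i$, $J\subset\Phi$, and the coordinates of $b_p\in\ZZ^2$ are at most $\sum_j\|v_j\|$ in absolute value. This bound holds for any sum of directions of edges leaving one point of a curve of degree $\Delta$.

\begin{lemma}\label{lem:free}
Suppose $\Gamma$ meets general constraints. Then each component $K$ of the complement of the marked vertices contains a free end.
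\end{lemma}

\begin{proof}
Suppose not. Let $J$ be the set of ends of $K$, and let $b_p$ be the sum of the directions of the edges of $K$ leaving marked vertices over $p$. Adding directions and moments over the vertices of $K$ gives \eqref{eq:general}. So $J=\emptyset$ and all $b_p=0$. The closure of $K$ is then compact. By balancing, an extreme point of the convex hull of its image is not the image of a point of $K$, so it is one of the points $p$. The edges of $K$ leaving that point lie in a strictly convex cone. Hence $b_p\neq0$, a contradiction.
\end{proof}

\subsection{The multiplicity of an admissible curve}
A curve meeting the constraints is \textbf{admissible} if each component of the complement of the marked vertices is a tree with exactly one free end, and the edges at an unmarked vertex are never all parallel. Orient each tree towards its free end. Following the orientation shows that an admissible curve is determined by its combinatorial type.

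Let $V$ be an unmarked vertex with incoming directions $b_1,\dots,b_r$. Choose general lines with these directions. Consider the rational trivalent curves with one incoming end on each line and one further free end. Weight each of them by the product over its vertices of $[\,|b\wedge b'|\,]$, where $b,b'$ are the incoming directions at the vertex. Let $L_V$ be the total weight. The proof below shows that it is independent of the lines. If $b_2,\dots,b_r$ are parallel to each other, there is only one such curve and
\begin{equation}\label{eq:L}
L_V=\prod_{j=2}^r[\,|b_1\wedge b_j|\,].
\end{equation}

\begin{definition}
The \textbf{multiplicity} of an admissible curve with set of bounded edges $E$ is
\[
\mult(\Gamma)=\frac{u^{2\#E}}{|\Aut\Gamma|\prod_{w\in\Phi}|w|}\ \prod_{V\text{ marked}}\Big\langle\prod_{i\in V}\tau_{k_i}\Big\rangle_{\Delta_V}\ \prod_{V\text{ unmarked}}u^{-2}L_V .
\]
\end{definition}

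When the $p_i$ are distinct, the factors at the marked vertices are one-point series with free ends. These are given by the case $n=1$ of Theorem \ref{thm:main}.

\subsection{The correspondence}
We use the logarithmic degeneration formula of \cite{ACGS}, \cite[Theorem B]{R} and \cite[Section 8]{MR}, which in our setting reads as follows.

Choose a polyhedral decomposition $\mathscr P$ of $\RR^2$ defining a simple normal crossings toric degeneration of $S$. Require that each $p_i$ is a vertex and that the line of each fixed end contains an unbounded edge in its direction. Specialize the point conditions to the corresponding components and boundary divisors. Let $\gamma$ run over the rigid tropical curves in $\mathscr P$ that meet the constraints, with a genus $g_V$ at each vertex.

A vertex $V$ determines a space of logarithmic maps with Newton fan $\Delta_V$. Let $\mathsf{Ev}_V$ be a sufficiently fine smooth projective toric blowup of the product of the boundary divisors indexed by the bounded edges at $V$. Cap the virtual class, on the corresponding modification of the moduli space, with $\Lambda$ and with the insertions at $V$. Let $C_V$ be its pushforward to $\mathsf{Ev}_V$. Let $\mathsf D_\gamma\subset\prod_V\mathsf{Ev}_V$ be the closure of the subtorus on which the two coordinates of each bounded edge agree. Since $\Lambda$ is multiplicative under gluing, the formula is
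\begin{equation}\label{eq:degen}
\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_{\Delta,\Phi}=\sum_\gamma\frac{u^{2g(\gamma)-2}\prod_{e\in E}|e|}{|\Aut\gamma|}\ \deg\Big([\mathsf D_\gamma]\cdot\prod_VC_V\Big).
\end{equation}

\begin{theorem}[Correspondence theorem]\label{thm:corr}
For general constraints and $n\ge1$,
\[
\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_{\Delta,\Phi}=\sum_{\Gamma\text{ admissible}}\mult(\Gamma).
\]
\end{theorem}

\begin{proof}
\emph{Step 1: dimensions.} Fix $\gamma$, and choose a term $\lambda_{j_V}$ of $\Lambda$ at each vertex. A nonzero contribution requires $\sum_V\dim C_V=\#E$. At an unmarked vertex with $f_V$ fixed ends, $\dim C_V=g_V-j_V-1+\val(V)-f_V$. Group the unmarked vertices into the components $K$ of Lemma \ref{lem:free}. The requirement becomes
\[
\sum_{V\text{ marked}}\dim C_V+\sum_K\Big(b_1(K)+\big(\#\{\text{free ends of }K\}-1\big)+\sum_{V\in K}(g_V-j_V)\Big)=0 .
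\]
By the lemma every summand is nonnegative. So $C_V$ is a zero-cycle at each marked vertex, each $K$ is a tree with one free end, and $j_V=g_V$ at each unmarked vertex.

\emph{Step 2: factorization.} Represent each $C_V$ by a combination of subvarieties meeting the toric strata properly, and translate it by a general element of the torus. By Kleiman's theorem, applied on each orbit, the intersection with $\mathsf D_\gamma$ is transverse and lies in the dense torus. We count its points along the orientation. A marked vertex contributes $\deg C_V$, and these degrees sum over $g_V$ to the descendant series of $\Delta_V$. At an unmarked vertex, $\dim C_V$ is the number of incoming bounded edges. Their coordinates have already been chosen and are general, so $V$ contributes the degree of the projection of $C_V$ to these coordinates.

Every bounded edge and every fixed end enters exactly one unmarked vertex. Also $2g(\gamma)-2=\sum(2g_V-2)+2\#E$. After summing over the genera, $\gamma$ therefore contributes the expression defining $\mult$, with $L_V$ replaced by
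\[
L'_V=\prod_{e\text{ incoming}}|e|\ \cdot\ \sum_{g\geq 0}u^{2g}\int_{[\overline M^{\log}_{g,0}(\Delta_V)]^{\rm vir}}(-1)^g\lambda_g\prod_{e\text{ incoming}}\widehat{ev}_e^*[pt].
\]

\emph{Step 3: unmarked vertices.} If $V$ is bivalent then $L'_V=1$. Indeed, genus $0$ gives one cyclic cover with $|e|$ automorphisms. In higher genus the normal direction supplies a second factor $\lambda_g$, and $\lambda_g^2=0$. If $V$ has two non-parallel incoming directions $b,b'$ and no others, then $L'_V=[\,|b\wedge b'|\,]$ by Bousseau's evaluation of the trivalent vertex \cite{Bou}.

For any other $V$, the series $L'_V$ is, up to normalization, an invariant with $n=0$ and one free end. Apply Steps 1 and 2 to it, with generic moments for the fixed ends. The edges entering a vertex of a contributing tree descend from disjoint sets of fixed ends. Their lines are thus in general position, so there are at most two of them, and two are never parallel. The two cases above now give $L'_V=L_V$. They also give $L'_V=0$ if $\val(V)\geq3$ and all edges at $V$ are parallel.

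Erasing the unmarked bivalent vertices of a contributing $\gamma$ thus gives an admissible curve with the same weight. Conversely, an admissible curve is rigid, and it comes from a unique $\gamma$ by inserting the bivalent vertices dictated by $\mathscr P$.
\end{proof}

\section{Traces via the tropical theory}\label{sec:trace}

Let $\cO\subset\CC[\![u]\!]$ be the ring of rational functions of $q^{1/2}$ over $\QQ$ that are regular at $q^{1/2}=1$. Let $\cA$ be the polynomial ring over $\cO$ in formal variables $W_v$, $v\in\ZZ^2\smallsetminus0$. Give $W_v$ degree $v$, and write
\[
P_v=\frac{[\,|v|\,]}{|v|}\,W_v .
\]

Suppose $w\wedge v\neq0$. Consider the multisets $\mathbf b=\{b_1,\dots,b_r\}$ of lattice vectors in the \emph{open} cone spanned by $w$ and $v$ with $\sum b_j=w+v$. List each by direction, starting from the side of $w$. These are convex paths in the triangle with vertices $0,w,w+v$. Put
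\begin{equation}\label{eq:B}
B(w,v)=\sum_{\mathbf b}\frac{u^{2r-2}}{|\Aut\mathbf b|}\prod_{j=1}^r\big[\,|(w-b_1-\dots-b_{j-1})\wedge b_j|\,\big]\,P_{b_j}.
\end{equation}
Each determinant here has the sign of $w\wedge v$, because $w-b_1-\dots-b_{j-1}=sw-tv$ with $s>0$ and $t\ge0$. Reading the path backwards shows that $B(w,v)=B(v,w)$.

\begin{definition}
The \textbf{bracket} on $\cA$ is the antisymmetric biderivation with
\begin{equation}\label{eq:bracket}
\{P_w,P_v\}=\operatorname{sgn}(w\wedge v)\,B(w,v),
\end{equation}
read as $0$ if $w\wedge v=0$. A \textbf{trace} is an $\cO$-linear map on $\cA$ that vanishes on all brackets and on all monomials of nonzero degree.
\end{definition}

In the variables $W_v$, the coefficient of a path with $r$ steps is a rational multiple of a product of $2r$ factors $q^{k/2}-q^{-k/2}$ divided by two such factors. So the bracket is defined over $\cO$, and
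\begin{equation}\label{eq:classical}
\{W_w,W_v\}\equiv(w\wedge v)\,W_{w+v}\pmod{q^{1/2}-1}.
\end{equation}
Since $\{f_1f_2,g\}=\{f_1,f_2g\}+\{f_2,f_1g\}$, it is enough to test a trace on the brackets $\{W_w,g\}$.

\begin{proposition}\label{prop:gwtrace}
For fixed $\bd$, the map $\sZ:P_{v_1}\cdots P_{v_m}\mapsto\sZ_{(v_1,\dots,v_m)}(d_1,\dots,d_n)$ is a trace with values in $\CC(\!(u)\!)$.
\end{proposition}

\begin{proof}
Let $\Delta=(w,v_1,\dots,v_m)$ be a Newton fan with the single fixed end $w$. Put all $p_i$ at the origin and take $c_w=c\ne0$. These constraints are general. An edge that does not descend from the fixed end is radial, and radial edges meeting away from the origin are parallel. So all unmarked vertices of an admissible curve lie on the path from the fixed end to some free end $v_j$. At each of them the path absorbs radial edges coming directly from marked vertices. By connectedness there is at least one such bend.

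Suppose $c>0$. The position $x$ and direction $\dot x$ of the path satisfy $x\wedge\dot x=c$ throughout, since each bend adds a positive multiple of $x$ to $\dot x$. Hence $\arg x$ increases from $\arg w$ to $\arg v_j$, while $\arg\dot x$ decreases at each bend, from $\arg w+\pi$ to $\arg v_j$. It follows that $w\wedge v_j>0$, and that the absorbed directions form a multiset $\mathbf b$ as in \eqref{eq:B}. Conversely, each such $\mathbf b$ comes from exactly one path, because positivity of the determinants in \eqref{eq:B} says that the path meets the required rays.

By \eqref{eq:L}, the bends contribute the product of the factors $[\,\cdot\,]$ in \eqref{eq:B}. If there are $t$ bends, there are $r+t-1$ bounded edges, so the remaining power of $u$ is $u^{2r-2}$. The marked vertices, together with the other blocks of the disconnected series, form an arbitrary term of $\sZ(\prod P_{b_i}\prod_{l\ne j}P_{v_l})$. Forgetting the labels of the $b_i$ gives the factor $1/|\Aut\mathbf b|$. The case $c<0$ is the mirror image. For either sign, Theorem \ref{thm:corr} gives
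\[
|w|\cdot\sZ_{\Delta,\{w\}}(\bd)=\sum_{j:\ \pm w\wedge v_j>0}\sZ\Big(B(w,v_j)\prod_{l\neq j}P_{v_l}\Big).
\]
The difference of these two equations is $\sZ(\{P_w,P_{v_1}\cdots P_{v_m}\})=0$.
\end{proof}

\section{Traces via the punctured torus}\label{sec:char}

\subsection{The character variety}
For $0<u<2\pi/N$ let
\[
\cM_N=\{(X,Y)\in GL_N(\CC)^2:\ \operatorname{rank}(YX-qXY)=1\}/GL_N(\CC).
\]
It parametrizes local systems on $\TT\smallsetminus0$, where $\TT=\RR^2/\ZZ^2$, whose monodromy at the puncture has eigenvalues $q,\dots,q,q^{1-N}$. The $W_v$ are functions on it. We use two known facts.

\begin{enumerate}
\item[(A)] $\cM_N$ is a holomorphic symplectic manifold of dimension $2N$ \cite{FR,Ob}. Its bracket is given by Goldman's formula \cite{Go}: for transverse loops, $\{\Tr\gamma,\Tr\gamma'\}=\sum_p\epsilon_p\Tr(\gamma_p\gamma'_p)$, summed over the intersections $p$ with their signs. In particular $\frac1k\{\Tr X^k,\cdot\}$ is the vector field $\dot X=0$, $\dot Y=YX^k$.
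\item[(B)] The unitary pairs form a compact symplectic manifold $\cU_N$, finitely covered by $U(1)^2\times\CC\PP^{N-1}$. On an open subset of full measure, the spectrum of $X$ ranges over all configurations on the unit circle with angular distances more than $u$. The fibres of the spectrum map there are free orbits of $U(1)^N$, acting by rescaling the columns of $Y$ in an eigenbasis of $X$ \cite[Sections 3--4]{FK}.
\end{enumerate}

Where the eigenvalues of $X$ are distinct and $x_l\neq qx_j$, the rank condition puts the pair in the form \eqref{eq:XY}, with $y_j=Y_{jj}$. By (A), in these coordinates
\begin{equation}\label{eq:flow}
\tfrac1k\{W_{(k,0)},\cdot\}=\sum_jx_j^k\,y_j\frac{\partial}{\partial y_j}.
\end{equation}
Thus $\{x_j,x_l\}=0$ and $\{\log x_j,\log y_l\}=\delta_{jl}$. The volume form $\omega^N$ is therefore a constant multiple of $\prod d\log x_j\wedge d\log y_j$. Cauchy's determinant gives
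\begin{equation}\label{eq:cauchy}
\det Y=\prod_jy_j\prod_{j<l}\frac{(x_j-x_l)^2}{(x_j-qx_l)(x_j-q^{-1}x_l)}.
\end{equation}

\begin{lemma}\label{lem:cycle}
The average $\EE_\bd$ converges and vanishes on Goldman brackets of polynomials in the $W_v$.
\end{lemma}

\begin{proof}
Given pairs $(X_i,Y_i)\in\cU_{d_i}$, multiply $X_i$ by the radius of the $i$-th circle. Write $Y_iX_i-qX_iY_i=\alpha_i\beta_i$ as a column times a row. Let $X=\bigoplus X_i$. Let $Y$ have diagonal blocks $Y_i$, and off-diagonal blocks determined by
\[
Y_{ij}X_j-qX_iY_{ij}=\alpha_i\beta_j .
\]
These equations have unique solutions because the radii are distinct. By \eqref{eq:cauchy} and continuity, $Y$ is invertible. Other choices of $\alpha_i,\beta_i$ give conjugate pairs, so we obtain a smooth map $\prod\cU_{d_i}\to\cM_N$.

The coordinates $(x_j,y_j)$ of the image are those of the blocks. Hence $\omega^N$ pulls back to a multiple of the product of the Liouville forms. By (B), $|y_j|$ depends only on $x$, and the resulting measure is $\prod d\arg x_j\,d\arg y_j$. Integrating over the $\arg y_j$ takes the constant term. So $\EE_\bd[f]$ is a constant multiple of the integral of $f\omega^N$ over a closed cycle. Finally, $\{f,g\}\omega^N$ is a multiple of the exact form $df\wedge dg\wedge\omega^{N-1}$.
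\end{proof}

\subsection{The Goldman bracket and convex paths}

\begin{proposition}\label{prop:goldman}
The functions $P_v$ on $\cM_N$ satisfy \eqref{eq:bracket}.
\end{proposition}

\begin{proof}
Parallel geodesics can be made disjoint, so we may assume $w\wedge v>0$. Put $\nu=w+v$.

\emph{Step 1: twisted holonomy.} Choose a real $1$-form $\alpha$ on $\TT\smallsetminus0$ such that $d\alpha$ is the area form, $\alpha$ is invariant under $x\mapsto-x$, and $\alpha+d\theta/2\pi$ is smooth near the puncture. Let $\Hol(\gamma)$ be the flat holonomy along $\gamma$ times $q^{\int_\gamma\alpha}$. Around a shrinking counterclockwise loop at the puncture it tends to $q^{-1}Y^{-1}X^{-1}YX$, which differs from the identity by a matrix of rank one.

For a primitive vector $e$, the closed geodesics of direction $e$ that miss the puncture sweep out an annulus of area $1$. The middle one is reversed by $x\mapsto-x$, so $\alpha$ has integral zero on it. Since $\int_{-1/2}^{1/2}q^{ks}ds=[k]/k$, we get
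\[
P_v=\int_\TT\Tr\Hol(p\to p+v)\,dp .
\]
Apply Goldman's formula to the geodesics through $p$ and $p'$, and integrate over both points. Intersections are the solutions of $p'=p+sw-tv$ with $s,t\in[0,1)$, and this substitution has Jacobian $w\wedge v$ in absolute value. Therefore
\begin{equation}\label{eq:G}
\{P_w,P_v\}=(w\wedge v)\,G(w,v),\qquad G(w',v'):=\int_\TT\Tr\Hol(p\to p+w'\to p+\nu)\,dp .
\end{equation}
The function $G$ is defined and continuous for all real vectors with $w'+v'=\nu$.

From now on, paths are drawn in $\RR^2$ and have directions in the cone spanned by $w$ and $v$. Near a lattice point, identify the fibres over the incoming sector by parallel transport, in the limit of small radius, and do the same over the outgoing sector. Let $T_+$ and $T_-$ be the transports that pass the lattice point on the right and on the left. Their difference has rank one, say $T_+-T_-=\iota\kappa$ with $\iota$ a column and $\kappa$ a row.

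A \textbf{cord} is a path between lattice points that meets no other lattice point. Its value is the number $c(\gamma)=\kappa\Hol(\gamma)\iota$. Values of cords and traces of periodic paths obey two rules.
\begin{enumerate}
\item[(R1)] Moving a path to its right across area $A$, without crossing a lattice point, multiplies its value by $q^A$.
\item[(R2)] Moving a path to its right across a lattice point adds the product of the values of the cords obtained by cutting it there.
\end{enumerate}
Introduce symbols $\xi^b$ with $\xi^b\xi^{b'}=q^{-b\wedge b'/2}\xi^{b+b'}$. For a cord with displacement $b$, put $\hat c(\gamma)=q^{-A}c(\gamma)\xi^b$. Here $A$ is the signed area between the cord and its chord, positive when the cord is on the right. Then $\hat c$ is a homotopy invariant, and it satisfies (R2) with the factors in the order of the path.

\emph{Step 2: straight cords.} Let $e$ be primitive. Let $\sigma^\pm_{ke}$ be the straight cord from $0$ to $ke$ that passes all intermediate lattice points on the right, respectively left. Let $H$ be the transport from $0$ to $e$ and put $H_\pm=T_\pm H$. By (R1), $\Tr H_-^k=q^k\Tr H_+^k$ and $P_{ke}=\int_0^1q^{ks}ds\,\Tr H_+^k$. So $-\ii ukP_{ke}=\Tr H_+^k-\Tr H_-^k$, and
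\[
\exp\Big(-\ii u\sum_{k\ge1}P_{ke}z^k\Big)=\frac{\det(1-zH_-)}{\det(1-zH_+)}=1+z\kappa H(1-zH_+)^{-1}\iota .
\]
The reciprocal is $1-z\kappa H(1-zH_-)^{-1}\iota$. In other words, the series $\Theta_e=\exp(-\ii u\sum_kP_{ke}\xi^{ke})$ satisfies
\[
\Theta_e^{\pm1}=1\pm\sum_{k\geq1}\hat c(\sigma^\pm_{ke}).
\]

\emph{Step 3: cords with one corner.} Let $w',v'$ have irrational slopes, lie inside the cone, and satisfy $D:=w'\wedge v'>0$. For a lattice point $b=sw'+tv'$ with $s,t>0$, consider the cords
\[
\gamma_b^+:0\to sw'\to b,\qquad\gamma_b^-:0\to tv'\to b,
\]
and put $\Theta^\pm=1\pm\sum_b\hat c(\gamma_b^\pm)$.

Rotate $w'$ towards $v'$. A given coefficient changes only when $w'$ passes one of finitely many primitive directions $e$. At that moment the first leg of $\gamma_b^+$ moves from the right to the left of a row of lattice points, and the second leg of $\gamma_b^-$ moves from the left to the right of such a row. The difference between passing a whole row on the right and passing it on the left is a telescoping sum. Each term cuts at one point, and passes the earlier points on the right and the later ones on the left. By Step 2,
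\[
\Theta^+_{\rm before}=\Theta_e\,\Theta^+_{\rm after},\qquad\Theta^-_{\rm before}=\Theta^-_{\rm after}\,\Theta_e^{-1}.
\]
Hence $\Theta^+=\prod_e\Theta_e$, taken over the directions from $w'$ to $v'$ in order, and $\Theta^-=(\Theta^+)^{-1}$.

\emph{Step 4: two translations.} Now assume also $w'+v'=\nu$. Let $\zeta_t$ be the cord $0\to tv'\to tv'+w'\to\nu$. The integral $G(w',v')$ is unchanged when $p$ is replaced by $p+\epsilon w'$. This translation moves the $v'$-leg to its right across area $\epsilon D$. It crosses a lattice point for a set of $p$ of measure $\epsilon D$, at a uniformly distributed position on the leg. To first order in $\epsilon$, (R1) and (R2) give
\[
\ii u\,G(w',v')+\int_0^1c(\zeta_t)\,dt=0 .
\]
As $t$ runs from $0$ to $1$, the cord $\zeta_t$ moves to its left from $\gamma_\nu^+$ to $\gamma^-_\nu$. The same rules give
\[
c(\gamma_\nu^-)-c(\gamma_\nu^+)=-\ii uD\int_0^1c(\zeta_t)\,dt-\sum_bc(\gamma_b^-)\,c(\gamma^+_{\nu-b}),
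\]
where $b$ runs over the lattice points inside the parallelogram spanned by $w'$ and $v'$. Combining the two equations,
\begin{equation}\label{eq:cords}
u^2D\,G(w',v')=c(\gamma_\nu^+)-c(\gamma_\nu^-)-\sum_bc(\gamma_b^-)\,c(\gamma^+_{\nu-b}).
\end{equation}

Let $(w',v')$ tend to $(w,v)$. Eventually $b$ runs over the interior lattice points of the limiting parallelogram. For $b=sw+tv$, the power of $q$ in the limit of $\hat c(\gamma_b^-)\,\xi^{-w}\,\hat c(\gamma^+_{\nu-b})$ has exponent
\[
\tfrac D2\big(st-(1-s)(1-t)+(1-s-t)\big)=0.
\]
The same calculation applies to $b=0$ and $b=\nu$. So the limit of the right side of \eqref{eq:cords} is the coefficient of $\xi^v$ in $\Theta^{-1}\xi^{-w}\Theta$, where $\Theta=\prod\Theta_e$ over the open cone from $w$ to $v$. Finally,
\[
\ii u\,(\xi^b\xi^{b'}-\xi^{b'}\xi^b)=u^2\,[b\wedge b']\,\xi^{b+b'} .
\]
Expanding the successive conjugations by the $\Theta_e$ shows that this coefficient is $u^2B(w,v)$. With \eqref{eq:G}, the proposition follows.
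\end{proof}

The function $W_{(a,b)}$ is homogeneous of degree $a$ in $x$ and degree $b$ in $y$. Hence $\EE_\bd$ vanishes in nonzero degrees. By Lemma \ref{lem:cycle} and Proposition \ref{prop:goldman}, \emph{$\EE_\bd$ is a trace on $\cA$}. Its values are functions of $u$, defined away from the finitely many poles of the coefficients.

\begin{lemma}\label{lem:faithful}
An element of $\cA$ that vanishes on $\cM_N$ for all $N$ and all small $u>0$ is zero.
\end{lemma}

\begin{proof}
Otherwise, divide it by a power of $q^{1/2}-1$ so that its reduction at $q^{1/2}=1$ is nonzero. As $u\to0$ in \eqref{eq:XY}, the function $W_{(a,b)}$ tends to $\sum_jx_j^ay_j^b$. Products of at most $N$ of these power sums are linearly independent, since they are triangular with respect to the monomial symmetric functions. For large $N$ this is a contradiction.
\end{proof}

\section{The closed formula via horizontal fans}\label{sec:proof}

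\subsection{Reduction to horizontal fans}
Let $\cA_0\subset\cA$ be the subring generated by the $W_{(k,0)}$.

\begin{lemma}\label{lem:straight}
Every element of $\cA$ of degree zero is congruent to an element of $\cA_0$ modulo the span of the brackets. In particular, a trace is determined by its restriction to $\cA_0$.
\end{lemma}

\begin{proof}
The \textbf{height} of a monomial is the sum of the positive second coordinates of its vectors. For $h>0$, let $\cA_h$ be spanned by the monomials of height $h$ all of whose vectors point strictly upwards. By \eqref{eq:B}, the operators $\delta_k=\frac1k\{W_{(k,0)},\cdot\}$ preserve $\cA_h$.

On $\cM_N$, an element of $\cA_h$ is a homogeneous polynomial of degree $h$ in $y$. By \eqref{eq:flow}, $\delta_k$ multiplies $y_{j_1}\cdots y_{j_h}$ by the power sum $x_{j_1}^k+\dots+x_{j_h}^k$. By Newton's identities, $x_{j_1}\cdots x_{j_h}$ is a polynomial without constant term in the first $h$ power sums. Its inverse is the same polynomial in the negative power sums. Lemma \ref{lem:faithful} now shows that the $\delta_k$ commute on $\cA_h$, and that there are polynomials $\varepsilon_1,\dots,\varepsilon_h$ in them, over $\QQ$, with $\sum_{k=1}^hk\,\delta_k\varepsilon_k=1$ on $\cA_h$.

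On $\cA_0\otimes\cA_h$ consider
\[
\partial=\sum_{k\neq0}k\,\frac{\partial}{\partial W_{(k,0)}}\otimes\delta_k,\qquad\eta=\sum_{k=1}^hW_{(k,0)}\otimes\varepsilon_k .
\]
Then $\partial(fg)=\{f,g\}$ for $f\in\cA_0$ and $g\in\cA_h$. The operator $\partial$ is locally nilpotent, and $\partial\eta-\eta\partial=1$. So $\partial$ is surjective, with right inverse $\sum_{j\ge0}(-1)^j\eta^{j+1}\partial^j/(j+1)!$.

A monomial of degree zero and height $h>0$ has the form $fgg'$, where $f\in\cA_0$, $g\in\cA_h$, and the vectors of $g'$ point downwards. Write $fg=\sum_i\{f_i,g_i\}$ with $f_i\in\cA_0$, $g_i\in\cA_h$, and all terms of the same degree. Then
\[
fgg'=\sum_i\{f_ig',g_i\}-\sum_if_i\,\{g',g_i\}.
\]
The monomials in the last sum have height less than $h$. Indeed, if $w$ points up and $v$ points down, a path in \eqref{eq:B} first rises and then falls, and it stays strictly below the apex $w$ of the triangle. We conclude by induction on $h$.
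\end{proof}

\begin{proposition}\label{prop:E0}
Put $\ell_i=2\pi-d_iu$. The trace $\EE_\bd$ takes values in $\cO[\ii,\ell_1^{-1},\dots,\ell_n^{-1}]$. Setting $\pi=0$ gives a trace $\EE^0_\bd$ with values in $\CC[\![u]\!]$. For $n=1$ and $\sum a_j=0$,
\begin{equation}\label{eq:E0}
\EE^0_d\Big[\prod_jW_{(a_j,0)}\Big]=\int\prod_j\Big(\sum_{l=1}^de^{\ii ua_j\theta_l}\Big)\,dt,\qquad\theta_l=\sum_{i<l}(1-d\,t_i),
\end{equation}
where $t$ is uniformly distributed on the simplex $\{t_i\ge0,\ t_1+\dots+t_d=1\}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:straight} it suffices to study $\cA_0$. Its elements are symmetric Laurent polynomials in $x$, and the circles are independent. So consider one circle with $d$ points, numbered counterclockwise. The gaps are $u+\ell t_j$ with $\ell=2\pi-du$ and $t$ uniform on the simplex. A monomial $\prod x_j^{c_j}$ has average zero unless $\sum c_j=0$. In that case put $A_j=c_{j+1}+\dots+c_d$. By the Hermite--Genocchi formula for divided differences, the average is
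\[
q^{\sum A_j}\int e^{\ii\ell\sum A_jt_j}\,dt=q^{\sum A_j}\,\frac{(d-1)!}{(\ii\ell)^{d-1}}\sum\operatorname{Res}_\zeta\frac{e^{\ii\ell\zeta}\,d\zeta}{\prod_{j=1}^d(\zeta-A_j)} .
\]
This identity holds for every $\ell\neq0$, and its right side is a polynomial over $\QQ(\ii)$ in $\ell^{-1}$, $q^{\pm1}$ and $e^{\pm\ii\ell}$. For $\ell=2\pi-du$ we have $e^{\ii\ell}=q^{-d}$, which proves the first claim.

The equation $e^{\ii\ell}=q^{-d}$ also holds for $\ell=-du$. So setting $\pi=0$ amounts to putting $\ell=-du$ on the left side. This gives \eqref{eq:E0} and shows that the values are power series. Setting $\pi=0$ is $\cO$-linear, so $\EE^0_\bd$ is a trace.
\end{proof}

\subsection{Comparison of the two traces}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The rationality statement is part of Proposition \ref{prop:E0}. It remains to show that the traces $\prod(d_iu)^2\,\sZ$ and $\EE^0_\bd$ are equal.

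Let $n=1$. The difference $\Psi=(du)^2\sZ-\EE^0_d$ is a trace with values in $\CC[\![u]\!]$. By Lemma \ref{lem:hor} and \eqref{eq:E0}, on horizontal Newton fans the coefficient of $u^k$ in $\Psi(\prod_{j=1}^m P_{(a_j,0)})$ is homogeneous of degree $k$ in the $a_j$. For $k=0$ it is $d^m-d^m=0$. Also $\Psi(1)=0$.

Suppose $\Psi\neq0$, and let $u^k$ be the largest power of $u$ dividing all its values. Then $\chi=(u^{-k}\Psi)|_{u=0}$ is a nonzero trace on $\cA/(q^{1/2}-1)$, where $P_v=W_v$ and the bracket is \eqref{eq:classical}. By Lemma \ref{lem:straight}, such a trace is determined by its values on horizontal monomials. Exchanging the two coordinates only changes the sign of the bracket, so it is also determined by its values on vertical monomials.

Let $\rho$ be the ring map $W_{(a,b)}\mapsto W_{(2a,b)}$. It rescales the bracket \eqref{eq:classical} by a constant, so $\chi\circ\rho$ is a trace. This trace agrees with $\chi$ on vertical monomials, hence $\chi\circ\rho=\chi$. On horizontal monomials, however, $\chi\circ\rho=2^k\chi$. Thus $\chi$ vanishes on them if $k>0$, and we saw above that it does if $k=0$. So $\chi=0$, a contradiction.

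Now let $n$ be arbitrary. On a horizontal monomial, each of the two traces is a sum, over the ways of distributing the factors among $1,\dots,n$, of products of its one-point values. For $\sZ$ this is Lemma \ref{lem:hor}, and for $\EE^0_\bd$ it is the independence of the circles. The traces therefore agree on $\cA_0$, and by Lemma \ref{lem:straight} they are equal.
\end{proof}

Individual invariants are extracted by interpolation. For $n=1$, the genus $g$ part of $z^{2-m}\sZ_\Delta(z)$ is a polynomial of degree at most $g$. Its coefficient of $z^g$ is the invariant without Hodge class:
\begin{equation}\label{eq:extract}
\int_{[\overline M^{\log}_{g,1}(\Delta)]^{\rm vir}}\psi_1^{g+m-2}\,ev_1^*[pt]=\operatorname{Coeff}_{u^{2g-2}}\sum_{d=1}^{g+1}\frac{(-1)^{g+1-d}\,d^{\,2-m}}{(d-1)!\,(g+1-d)!}\,\sZ_\Delta(d).
\end{equation}

\begin{example}\label{ex:line}
For $N=1$ the matrices are scalars, so $\sZ_\Delta(1)=u^{-2}\prod_j[\,|v_j|\,]/|v_j|$ for every Newton fan.

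Now let $\Delta=((1,0),(0,1),(-1,-1))$, the fan of a line in $\PP^2$, and take $n=1$, $d=2$. With $\theta$ the angle between $x_1$ and $x_2$, the average is
\[
\frac1{2\pi-2u}\int_u^{2\pi-u}4\cos^2\frac\theta2\,\Big(1-\frac{\sin^2(u/2)}{\sin^2(\theta/2)}\Big)\,d\theta=4-2\cos u-\frac{6\sin u}{\pi-u}.
\]
Setting $\pi=0$ gives
\[
\sZ_\Delta(2)=\frac{[1]^3}{4u^2}\Big(4-2\cos u+\frac{6\sin u}u\Big).
\]
So $u^2\sZ_\Delta(z)/z$ equals $[1]^3$ at $z=1$ and $[1]^3(1-u^4/240+\cdots)$ at $z=2$. Its value at $z=0$ is the $\lambda_g$ series $\cos(u/2)$ of \cite{KSU}. Interpolating, the invariant $\tau_2(pt)$ in genus $1$ is $0$, and the invariant $\tau_3(pt)$ in genus $2$ is $-1/240$.
\end{example}

\section{Floor diagrams via the closed formula}\label{sec:hirz}

Following \cite{CJMR}, fix a Hirzebruch surface $\FF_k$, an integer $a\geq0$, and nonzero integers $\varphi_1,\dots,\varphi_{n_1}$ and $\mu_1,\dots,\mu_{n_2}$ with $\sum\varphi_i+\sum\mu_i+ka=0$. The Newton fan $\Delta$ consists of $a$ copies each of $(0,-1)$ and $(k,1)$, the vectors $(\mu_i,0)$, and the fixed ends $\Phi=((\varphi_i,0))_i$.

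Let $\sZ^{\sf rel}$ be the series of Definition \ref{def:gw}, formed with maps relative to the zero and infinity sections only. It can be computed in the logarithmic theory of that pair \cite{AMW}. Without Hodge classes, a proof of the next statement is outlined in \cite[Section 2.2]{CJMR}.

\begin{proposition}\label{prop:rel}
We have $\sZ^{\sf rel}=\sZ_{\Delta,\Phi}/(a!)^2$.
\end{proposition}

\begin{proof}
Choose a horizontal strip whose interior contains the constraints and all vertices of admissible curves. Take $\mathscr P$ to be a product outside the strip, with rays of directions $(k,1)$ above it and $(0,-1)$ below it. The degeneration remains logarithmically smooth when the two invariant fibres are removed from the logarithmic structure. Formula \eqref{eq:degen} then applies to the relative theory, with tropical curves in the strip.

Consider a vertex on the boundary of the strip whose curve class meets the removed divisor $h\ge0$ times. It has the same balancing condition and virtual dimension as if it had $h$ more free ends, of direction $(k,1)$ or $(0,-1)$. With these ends added, Steps 1 and 2 of Theorem \ref{thm:corr} apply unchanged and force $h\le1$.

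No edge runs along the boundary of the strip. Such an edge would leave a vertex with $h=0$, all of whose edges are horizontal, and following incoming edges backwards would never reach a constraint. So each boundary vertex has $h=1$ and a single edge. It contributes $1$ in genus $0$, and $0$ in higher genus because $\lambda_g^2=0$. We recover the sum in Theorem \ref{thm:corr}, with the $2a$ non-horizontal ends unlabelled.
\end{proof}

\begin{theorem}\label{thm:hirz}
Let $d_1,\dots,d_n\ge1$ have sum $N$, and put
\[
V_j=\prod_{l\ne j}\frac{(x_j-qx_l)(x_j-q^{-1}x_l)}{(x_j-x_l)^2},\qquad j=1,\dots,N.
\]
Then
\begin{multline*}
\sZ^{\sf rel}(d_1,\dots,d_n)=\frac{[1]^{2a}}{\prod_i(d_iu)^2}\prod_i\frac{[\varphi_i]}{\varphi_i}\prod_i\frac{[\mu_i]}{\mu_i}\\
\times\EE_\bd\Bigg[\sum_{s_1+\dots+s_N=a}\ \prod_{j=1}^N\frac{(x_j^kV_j)^{s_j}}{(s_j!)^2}\ \prod_{i=1}^{n_1}\Big(\sum_js_jx_j^{\varphi_i}\Big)\prod_{i=1}^{n_2}\Big(\sum_jx_j^{\mu_i}\Big)\Bigg]\Bigg|_{\pi=0}.
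\end{multline*}
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:corr} with all $p_i$ at the origin and the fixed ends at general positive heights. An edge descending from a fixed end stays in the upper half-plane and never points downwards. So the horizontal and downward edges leaving the origin are free ends. Second coordinates add along the orientation, and each upward end has second coordinate $1$. Hence each upward end descends from exactly one edge leaving the origin, and absorbs a subset $J$ of the fixed ends one at a time. That edge has direction $(k+\sum_{i\in J}\varphi_i,1)$. Each fixed end contributes $[\varphi_i]/\varphi_i$.

It follows that $\sZ_{\Delta,\Phi}(\bd)$ is the value of the trace $\sZ$ on
\[
\prod_i\frac{[\varphi_i]}{\varphi_i}\ \cdot\ P_{(0,-1)}^a\ \prod_iP_{(\mu_i,0)}\ \cdot\ \delta_{\varphi_1}\cdots\delta_{\varphi_{n_1}}\big(P_{(k,1)}^a\big),
\]
since the derivation $\delta_\varphi=\frac1\varphi\{W_{(\varphi,0)},\cdot\}$ sends $P_{(c,1)}$ to $P_{(c+\varphi,1)}$.

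In coordinates, $W_{(k,1)}=\sum_jx_j^ky_j$. Applying \eqref{eq:cauchy} to the principal minors of $Y$ gives $W_{(0,-1)}=\sum_jV_j/y_j$. By \eqref{eq:flow}, $\delta_\varphi$ multiplies $\prod y_j^{s_j}$ by $\sum_js_jx_j^\varphi$. Expand the two $a$-th powers and take the constant term in $y$. Theorem \ref{thm:main} and Proposition \ref{prop:rel} give the result.
\end{proof}

For $n=1$, the terms without Hodge class in Theorem \ref{thm:hirz} are the vertex multiplicities of the floor diagrams in \cite[Sections 4--5]{CJMR}, with $a$ the size of the floor. They are also the coefficients of the Fock space operators $M_l$ in \cite[Section 6]{CJMR}. In genus $g$ the relevant descendant is $l=g+n_2+2a-2$, and the multiplicity is the coefficient of $z^lu^{2g-2}$ in $\sZ^{\sf rel}(z)$. This evaluates the floor multiplicities and the operators in every genus.

\end{document}
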